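# Reliability of Unknown Discrete Memoryless Channels Under Variable-Length Feedback Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Variable-length feedback codes attain Burnashev's error exponent when the channel law is known. When the law is only known to belong to a family, this exponent can be out of reach, and the optimal performance has been an open problem since the work of Tchamkerten and Telatar. We give a single-letter characterization of the rates and error exponents that are simultaneously achievable over an arbitrary family of discrete memoryless channels (DMCs), and prove a coding theorem and its converse. For infinite families, the target message length and delay are assumed to vary continuously with the channel. The codes rest on the idea of *estimation-induced outage*: a short training phase selects a confidence set of channels, and the data are encoded for that set only. Feedback is then used to keep outages from going unnoticed. It follows that Burnashev's exponent is universally attainable near capacity for generic finite families, but is not attainable throughout any open family. For the binary symmetric channel of unknown polarity we obtain the reliability function in closed form.

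## I. INTRODUCTION

Feedback does not increase the capacity of a DMC, but together with a random decoding time it makes errors far less likely. The codes that realize this gain are tuned to the transition probabilities, which in practice have to be estimated. It is therefore important to know how much of the gain survives when the channel is unknown.

Let $\mathscr X,\mathscr Y$ be finite alphabets and let $\{W_\theta:\mathscr X\to\mathscr Y\}_{\theta\in\Theta}$ be a family of DMCs. One member governs the whole transmission, and neither terminal is told which. The transmitter sees all past outputs, so a message $z$ produces the outputs $y^t=(y_1,\dots,y_t)$ with probability

$$\prod_{i=1}^{t}W_\theta\big(y_i\,|\,\varphi_i(z,y^{i-1})\big),\tag{1}$$

where the $\varphi_i$ are the encoding functions. The receiver decides at a stopping time $\tau$. Rate and error exponent are measured per unit of $\mathbb E_\theta\tau$. For known $\theta$, Burnashev [1] showed that the best exponent at rate $R$ is

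$$E_{\rm B}(R,\theta)=C_1(\theta)\Big(1-\frac{R}{C(\theta)}\Big),\qquad C_1(\theta)\doteq\max_{x,x'}\mathcal D\big(W_\theta(\cdot|x)\,\|\,W_\theta(\cdot|x')\big),\tag{2}$$

where $C(\theta)$ is the capacity. Yamamoto and Itoh [2] attained (2) by alternating a data phase with a confirmation phase.

Work on unknown channels falls into two groups. The first concerns the rate, which can be made to approach $C(\theta)$ without knowledge of $\theta$ [3], [4]. The second concerns the exponent [5]–[8], where the general case has remained unresolved.

### A. Motivation

A single sequence of codes has a rate $R(\theta)$ and an exponent $E(\theta)$ on each member of the family. The problem is to determine which functions $R$ and $E$ can occur. It contains the question of [5], [6] of when (2) can be attained on all members at once.

Our starting point is the estimation-induced outage approach of Piantanida, Matz and Duhamel [9]. They turn a channel estimate into a confidence set, and construct one code whose decoding sets serve every channel in that set. An outage occurs when the true channel lies outside the set. Their subject is the capacity of fixed-length codes at a prescribed outage probability. Formulas of the same kind describe mixed channels [10] and mixed multiple-access channels [11].

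At first sight this approach is unsuited to error exponents, because exponentially rare outages require training of linear length. With feedback, however, an outage that is noticed costs only a retransmission. We therefore keep the training short and control only the probability of a wrong decision that passes every test at the receiver. This turns out to be optimal for every family.

### B. Related Results

Tchamkerten and Telatar [5] attained (2) universally for binary symmetric channels (BSCs) with crossover probability below $1/2$, and for Z channels, while guaranteeing a prescribed fraction of capacity. In [6] they gave a zero-rate converse showing that universality can fail for two channels. In [7] they showed that training once and then coding for the estimate can lose much of the exponent. Our codes escape that bound because the estimate is tested throughout the transmission and can be discarded.

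Mahajan and Tatikonda [8] considered finite families and allowed the message size to depend on the channel. Their inner bound guarantees a constant fraction of (2). To our knowledge, matching bounds at positive rates were previously available only in cases where (2) itself is attained.

Several ingredients of our proof come from other problems.

- Signalling an earlier decoding error by a constant "alarm" sequence during later data blocks goes back to Kudryashov [12]. It was developed, with matching converses, for unequal error protection over known channels in [13], [14].
- Mixing experiments to guard against several alternatives is due to Chernoff [15].
- Berlin *et al.* [16] proved the converse for (2) by splitting the transmission at a posterior threshold.
- Drawing a competing message from the posterior is familiar from attacks by causal adversaries [17].

The main new step is that only two ways of deceiving the receiver matter. In one, the transmitter and the receiver disagree from the start. In the other, they disagree only from the last moment at which the message is still uncertain. A converse based on these two cases applies to every code, and a suitable schedule makes all intermediate cases convex combinations of them.

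### C. Outline

Section II defines the problem and states the coding theorem and its consequences for universality. Section III proves the theorem. Section IV evaluates it for BSCs, and Section V gives numerical values. Auxiliary proofs are in the appendices.

## II. ACHIEVABLE RELIABILITY AND CODING THEOREM

### A. Notation

Logarithms are natural. The set of probability distributions (PDs) on $\mathscr X$ is $\mathscr P(\mathscr X)$. For an input PD $Q$ and channels $V,U$, we write $QV$ for the output PD, and use $H(V|Q)$, $I(Q,V)$ and $\mathcal D(V\|U|Q)$ as in [18]. For every output PD $q$,

$$\sum_x Q(x)\,\mathcal D\big(V(\cdot|x)\,\|\,q\big)=I(Q,V)+\mathcal D(QV\|q).\tag{3}$$

We identify $\theta$ with the matrix $W_\theta$, and put $\|V-U\|\doteq\max_{x,y}|V(y|x)-U(y|x)|$.

Let $\mathscr Y_\theta$ be the set of outputs that $W_\theta$ can produce from some input. We say that $W_\lambda$ *imitates* $W_\theta$ if $W_\lambda(y|x')>0$ for all $x'\in\mathscr X$ and $y\in\mathscr Y_\theta$. Equivalently,

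$$d_{\theta\lambda}(x,x')\doteq\mathcal D\big(W_\theta(\cdot|x)\,\|\,W_\lambda(\cdot|x')\big)$$

is finite for all $x,x'$. Let $\Theta_\theta$ be the set of $\lambda\in\Theta$ that imitate $\theta$. If all transition probabilities are positive, then $\Theta_\theta=\Theta$.

For a triple $(X,A,B)$ with PD $P\in\mathscr P(\mathscr X^3)$, let $P_a$ be the PD of $X$ given $\{A=a,\,B=X\}$, chosen arbitrarily if this event is null. Define

$$I_\theta(P)\doteq\sum_{a\in\mathscr X}P(A=a,\,B=X)\,I(P_a,W_\theta).\tag{4}$$

Thus $I_\theta(P)=P(B=X)\,I(X;Y|A,B=X)$, where $Y$ is the output of $W_\theta$ with input $X$.

### B. Problem Definition

The transmitter holds $Z=(S_j)_{j\in\mathcal J}$, a finite collection of independent messages, with $S_j$ uniform on a set of size $M_j$. A code consists of:

- encoders $X_t=\varphi_t(Z,Y^{t-1})$ for $t\ge1$;
- a stopping time $\tau$ of the output sequence;
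- a decision $(J,\hat S)$ that is a function of $Y^\tau$.

The receiver thus chooses which message to decode. The error probability $e(\theta)$ is the probability under $W_\theta$ that $\tau=\infty$ or $\hat S\ne S_J$.

A *profile* is a triple of real functions $(k,T,L)$ on $\Theta$, where $T>0$, $L\ge0$, and $k$ takes values in a compact subset of $(0,\infty)$.

*Definition 2.1:* A profile is *achievable* if there are a constant $c$ and a sequence of codes indexed by large $n$, with $|\mathcal J|\le cn$ and $n/c\le\log M_j\le cn$, such that for every $\theta\in\Theta$,

$$\frac{\mathbb E_\theta\log M_J}{n}\to k(\theta),\quad \frac{\mathbb E_\theta\tau}{n}\to T(\theta),\quad e_n(\theta)\to0,\quad \liminf_{n\to\infty}\frac{-\log e_n(\theta)}{n}\ge L(\theta).\tag{5}$$

The corresponding rate and exponent are $R(\theta)\doteq k(\theta)/T(\theta)$ and $E(\theta)\doteq L(\theta)/T(\theta)$.

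This definition covers both formulations mentioned in Section I.

(i) The setting of [5] has a single message, $|\mathcal J|=1$. Then $k$ is constant and can be normalized to $1$, so that $T=1/R$ and $L=E/R$.

(ii) The setting of [8] has a finite family and one message per channel. Our bounds on $M_j$ require all messages to have length of order $n$. Some such condition is needed, since a code could otherwise inflate its exponent by usually delivering an empty message at time zero.

### C. Coding Theorem

*Theorem 2.2 (Reliability over an unknown DMC):* Let $\Theta$ be any family of DMCs from $\mathscr X$ to $\mathscr Y$. Let $(k,T,L)$ be a profile with $k$ and $T$ continuous, which is no restriction when $\Theta$ is finite. The profile is achievable if and only if for every $\theta\in\Theta$ there is a $P\in\mathscr P(\mathscr X^3)$ such that

$$k(\theta)\le T(\theta)\,I_\theta(P),\tag{6}$$

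and, for every $\lambda\in\Theta_\theta$,

$$L(\lambda)\le T(\theta)\,\mathbb E_P\,d_{\theta\lambda}(X,A)-k(\theta),\tag{7}$$

$$L(\lambda)\le T(\theta)\,\mathbb E_P\,d_{\theta\lambda}(X,B).\tag{8}$$

The conditions are necessary even without continuity. If $k$ is constant, a single message suffices for achievability.

*Comments:* (i) In these conditions the receiver believes that the channel is $\theta$, while the true channel is $\lambda$. The letter $X$ is the input that the receiver believes was sent. The letter $A$ is the true input when the terminals disagree from the start. The letter $B$ is the true input when they disagree only after the data have been sent, so data travel only at times when $B=X$.

(ii) By (3), $I_\theta$ is an infimum of linear functions of $P$, hence concave. For each $\theta$, conditions (6)–(8) therefore form a convex feasibility problem in $|\mathscr X|^3$ variables.

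(iii) Taking $k,T,L$ constant gives the best exponent that can be guaranteed on all channels at a common rate $0<R\le\inf_\theta C(\theta)$:

$$E_\Theta(R)=\inf_{\theta\in\Theta}\ \max_{P:\,I_\theta(P)\ge R}\ \inf_{\lambda\in\Theta_\theta}\ \min\big\{\mathbb E_P\,d_{\theta\lambda}(X,A)-R,\ \ \mathbb E_P\,d_{\theta\lambda}(X,B)\big\}.\tag{9}$$

An empty infimum is $+\infty$.

### D. Impact of Channel Uncertainty on Burnashev's Exponent

Suppose that $W_\theta$ has positive entries and positive capacity. Let $\zeta(\theta)\doteq T(\theta)-k(\theta)/C(\theta)$ be the time left after sending the data at capacity. Since $I_\theta(P)\le P(B=X)C(\theta)$, condition (6) gives $T(\theta)P(B\ne X)\le\zeta(\theta)$. Condition (8) with $\lambda=\theta$ then gives

$$L(\theta)\le C_1(\theta)\,\zeta(\theta),\tag{10}$$

which is Burnashev's bound. Equality forces $T(\theta)P(B\ne X)=\zeta(\theta)$. It also forces $(X,B)$ to be a maximizing pair in (2) whenever $B\neq X$.

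Now let $Q_\theta$ achieve capacity and let $(x_0,x_1)$ be a maximizing pair. Define the *two-phase PD* as follows. With probability $R(\theta)/C(\theta)$, take $X\sim Q_\theta$, $B=X$, and $A$ uniform and independent of $X$. Otherwise take $(X,A,B)=(x_0,x_1,x_1)$. This PD satisfies (6). By (3), the right-hand sides of (7) and (8) are respectively

$$\frac{k(\theta)}{C(\theta)}\cdot\frac1{|\mathscr X|}\sum_a\mathcal D\big(Q_\theta W_\theta\,\|\,W_\lambda(\cdot|a)\big)+\zeta(\theta)\,d_{\theta\lambda}(x_0,x_1),\tag{11}$$

$$\frac{k(\theta)}{C(\theta)}\,\mathcal D(W_\theta\|W_\lambda|Q_\theta)+\zeta(\theta)\,d_{\theta\lambda}(x_0,x_1).\tag{12}$$

For $\lambda=\theta$, both are at least $C_1(\theta)\zeta(\theta)$. Hence Theorem 2.2 reduces to (2) for a known channel. For larger families it has the following consequence, proved in Appendix III.

*Corollary 2.3 (Universality):*

1) Let $\Theta$ be a finite family of channels with positive entries and positive capacities. Suppose that $\mathcal D(W_\theta\|W_\lambda|Q_\theta)>0$ whenever $\lambda\ne\theta$, as is always the case for binary inputs. Then there is a $\gamma_0<1$ with the following property. For every rate function with $\gamma_0C(\theta)\le R(\theta)\le C(\theta)$, single-message codes attain (2) on all channels simultaneously.

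2) Let $\Theta$ contain a nonempty open set $\mathcal O$ of channels. Consider any achievable profile with $T$ continuous and $R(\theta)<C(\theta)$ on $\mathcal O$. Then $E(\theta)<E_{\rm B}(R(\theta),\theta)$ on a dense subset of $\mathcal O$.

## III. PROOF OF THE CODING THEOREM AND ITS CONVERSE

We first construct block codes for a confidence set and bound their behavior outside it. We then assemble them into a feedback code, and finally prove the converse.

### A. Codes for a Confidence Set

Put $\kappa\doteq c_0n^{3/4}\log n$, where $c_0$ is a sufficiently large constant depending only on the alphabets.

*Definition 3.1 (Robust typical sets):* Fix a length $m\le n$, an input PD $Q$ and a channel $V$. Let $\mathscr C\subseteq\mathscr X^m$ be a type class whose letter counts are within $1$ of $mQ(x)$. For $\mathbf x\in\mathscr C$, let

$$\mathscr T(\mathbf x)\doteq\big\{\mathbf y\in\mathscr Y^m:\ |N(x,y|\mathbf x,\mathbf y)-mQ(x)V(y|x)|\le4n^{3/4}\ \text{ for all }x,y\big\},$$

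where $N$ counts occurrences of a pair of letters. Let $\mathscr T\doteq\bigcup_{\mathbf x\in\mathscr C}\mathscr T(\mathbf x)$.

These sets play the role of the robust I-typical sets of [9]. Each is wide enough to capture the output of every channel near $V$.

*Lemma 3.2 (Fundamental Lemma):* For $n$ larger than a constant depending only on the alphabets, the following hold for all $m\le n$, $Q$ and $V$.

1) *Inside the confidence set:* For every positive integer $M\le\max\{1,e^{mI(Q,V)-4\kappa}\}$, there are words $\mathbf x_1,\dots,\mathbf x_M\in\mathscr C$ and disjoint sets $\mathscr D_i\subseteq\mathscr T(\mathbf x_i)$ such that

$$W^m(\mathscr D_i|\mathbf x_i)\ge1-e^{-\sqrt n}\quad\text{for all }i\text{ and all }W\text{ with }\|W-V\|\le2n^{-1/4}.\tag{13}$$

For $M=1$, one can take $\mathscr D_1=\mathscr T(\mathbf x_1)$.

2) *Under an imitating channel:* Let $U$ imitate $V$, let $w$ be the smallest positive entry of $U$, and put $\kappa_U\doteq\kappa(1+\log(1/w))$. For every $\mathbf x\in\mathscr C$ and $a\in\mathscr X$,

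$$U^m(\mathscr T(\mathbf x)|\mathbf x)\le\exp\{-m\mathcal D(V\|U|Q)+\kappa_U\},\tag{14}$$

$$U^m(\mathscr T|a,\dots,a)\le\exp\{-m\mathcal D(QV\|U(\cdot|a))+\kappa_U\}.\tag{15}$$

The proof is in Appendix I.

### B. Direct Part

*1) Schedule.* For each $\theta$, fix a $P$ satisfying (6)–(8). Put $\alpha\doteq k(\theta)/(T(\theta)I_\theta(P))\in(0,1]$, and define data and control durations by

$$t_a\doteq\alpha T(\theta)P(A=a,B=X),\qquad u_{xab}\doteq T(\theta)P(x,a,b)\big(1-\alpha\mathbb 1_{\{b=x\}}\big).$$

Then

$$\sum_at_a+\sum_{x,a,b}u_{xab}=T(\theta),\qquad \sum_at_aI(P_a,W_\theta)=k(\theta).\tag{16}$$

By (3) and (16), conditions (7) and (8) say that for every $\lambda\in\Theta_\theta$,

$$\sum_at_a\mathcal D\big(P_aW_\theta\|W_\lambda(\cdot|a)\big)+\sum_{x,a,b}u_{xab}\,d_{\theta\lambda}(x,a)\ge L(\lambda),\tag{17}$$

$$\sum_at_a\mathcal D(W_\theta\|W_\lambda|P_a)+\sum_{x,a,b}u_{xab}\,d_{\theta\lambda}(x,b)\ge L(\lambda).\tag{18}$$

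Let $F\doteq\lceil\log n\rceil$, $\ell\doteq\lceil n^{3/4}\rceil$ and $j(\theta)\doteq\lfloor(nk(\theta)-n^{4/5})/\log2\rfloor$. Take $\mathcal J=\{j(\theta):\theta\in\Theta\}$, and let $S_j$ consist of $j$ bits. This meets the size requirements of Definition 2.1, and $|\mathcal J|=1$ if $k$ is constant.

*2) The code.* Transmission proceeds in rounds, each with four phases.

*Training.* Every input letter is sent $\ell$ times. Both terminals compute the empirical channel $\widehat W$ and the set $\widehat{\mathscr Y}$ of outputs seen. They form the confidence set

$$\Lambda\doteq\big\{\theta\in\Theta:\ \|W_\theta-\widehat W\|\le n^{-1/4},\ \ \mathscr Y_\theta=\widehat{\mathscr Y},\ \ T(\theta)\le F\big\}.$$

If $\Lambda$ is empty, the round ends without a decision. Otherwise they select $\hat\theta\in\Lambda$ by a fixed rule, and use the schedule of $\hat\theta$ with $V=W_{\hat\theta}$.

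*Data.* There are $F$ frames. Each contains, for every $a\in\mathscr X$, a segment of length $\lfloor nt_a/F\rfloor\le n$. This segment uses the code of Lemma 3.2 with $Q=P_a$. By (16), the segments together can carry $nk(\hat\theta)-O(F\kappa)$ nats, even if each carries a whole number of bits. Since $F\kappa=o(n^{4/5})$, the bits of $S_{j(\hat\theta)}$ can be divided among them.

A data segment *passes* if its output lies in one of its decoding sets. Let $r$ be the first frame in which some segment is not decoded correctly, with $r=\infty$ if there is none. The transmitter learns of this event through feedback. It sends codewords up to and including frame $r$. In all later frames it sends the constant letter $a$ in segment $a$.

*Control.* There are $F$ further frames, again numbered $1,\dots,F$. Each contains, for every $(x,a,b)$, a segment of length $\lfloor nu_{xab}/F\rfloor\le n$. If $r=\infty$, the transmitter sends $x$ throughout this segment. If $r\le F$, it sends $b$ in frames $1,\dots,r$ and $a$ in frames $r+1,\dots,F$. The segment passes if its output lies in $\mathscr T(x,\dots,x)$, defined with $Q$ concentrated on $x$.

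*Support check.* There is one segment of length $\ell$ for every pair $(x,x')$. The transmitter sends $x$ if $r=\infty$, and $x'$ otherwise. The check passes if, for every $x'$, every $y\in\mathscr Y_{\hat\theta}$ appears in at least one of the segments $(x,x')$, $x\in\mathscr X$.

If everything passes, the receiver *accepts*: it stops and outputs $j(\hat\theta)$ and the decoded bits. Otherwise a new round begins, with fresh training. Given $Z=z$, the rounds are independent and identically distributed. All estimates below are uniform in $z$.

*3) Delay and rate.* Let $\theta$ be the true channel. For large $n$, Hoeffding's inequality shows that the outage event $\theta\notin\Lambda$ has probability $O(e^{-n^{1/4}})$.

Outside this event, $\|W_{\hat\theta}-W_\theta\|\le2n^{-1/4}$ and $\mathscr Y_{\hat\theta}=\mathscr Y_\theta$. By (13) and a union bound over $O(F)$ segments, with probability $1-o(1)$ all data are decoded correctly and all control segments pass. The support check then also passes with probability $1-o(1)$. Thus a round ends in a correct acceptance with probability $1-o(1)$.

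A round has length $nT(\hat\theta)+O(n^{3/4})$ when $\Lambda\neq\emptyset$, and length $O(nF)$ always. By continuity of $T$, its mean length is $nT(\theta)+o(n)$. Wald's identity gives $\mathbb E_\theta\tau=nT(\theta)+o(n)$.

The last round is distributed as a round conditioned on acceptance. Hence $e_n(\theta)\to0$. Since $k$ is continuous and bounded, also $\mathbb E_\theta\log M_J=nk(\theta)+o(n)$.

*4) Error exponent.* Let $\lambda$ be the true channel. Condition on any training outcome with $\Lambda\ne\emptyset$, however poor the estimate $\hat\theta$. A wrong acceptance requires $r\le F$.

If $\lambda\notin\Theta_{\hat\theta}$, then $W_\lambda(y|x')=0$ for some $x'$ and some $y\in\mathscr Y_{\hat\theta}$. The support check then fails whenever $r\le F$, so a wrong acceptance is impossible.

Suppose that $\lambda\in\Theta_{\hat\theta}$, and fix the value $r\le F$. This fixes the input sequence for the whole round. The event that this value occurs and the receiver accepts is contained in a product of events, one per segment. We bound the factors belonging to data frame $i$ and control frame $i$ together.

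- *Case $i<r$.* Each data output lies in the typical set of the word actually sent, so (14) applies. Each control segment passes with input $b$, so (15) applies. By (18), the product of the factors is at most $\exp\{-nL(\lambda)/F+O(\kappa)\}$.
- *Case $i>r$.* Each data output lies in $\mathscr T$ although the input is the constant letter $a$. Each control segment passes with input $a$. By (15) and (17), the same bound holds.
- *Case $i=r$.* We bound the factors by $1$.

Rounding the segment lengths is absorbed in $O(\kappa)$, because every divergence involved is at most $\log(1/w)$, where $w$ is the smallest positive entry of $W_\lambda$. The implied constants depend on $\lambda$ but not on $\hat\theta$.

Summing over $r$, the probability of a wrong acceptance in one round is at most

$$F\exp\big\{-(1-1/F)\,nL(\lambda)+O(F\kappa)\big\}=\exp\{-nL(\lambda)+o(n)\}.$$

Dividing by the acceptance probability $1-o(1)$ gives the last condition in (5). ∎

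### C. Converse Part

Fix a sequence of codes achieving the profile, and fix $\theta$. Write $W=W_\theta$, $k=k(\theta)$, $T=T(\theta)$ and $e_n=e_n(\theta)$. Probabilities refer to $W$ unless stated otherwise. We let the channel run on after $\tau$, so that $Y^t$ is defined for all $t$, and put $\mathbf Y\doteq Y^\tau$. For large $n$ we have $\mathbb E\tau=O(n)$, and all entropies below are finite.

*1) The splitting time.* Let $\eta\doteq e^{-\sqrt n}$, and define the lists

$$\mathscr K_j(y^t)\doteq\{s:\ \Pr(S_j=s\,|\,Y^t=y^t)>\eta\}.$$

Each has fewer than $1/\eta$ members. For large $n$, the lists at $t=0$ are empty. Put

$$\sigma\doteq\min\{t\ge0:\ t=\tau\ \text{ or }\ S_J\in\mathscr K_J(Y^{t+1})\},\qquad G\doteq(J,\sigma,Y^\sigma).$$

Then $\sigma\le\tau$ and $S_J\notin\mathscr K_J(Y^\sigma)$.

The time $\sigma$ is a function of $(Z,\mathbf Y)$. It need not be a stopping time, but it has small entropy. Indeed, $\pi(j,t)\doteq[\,|\mathcal J|(t+1)(t+2)\,]^{-1}$ is a PD on $\mathcal J\times\{0,1,\dots\}$, so

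$$H(J,\sigma)\le\mathbb E\log\frac1{\pi(J,\sigma)}\le\rho_n\doteq\log|\mathcal J|+2\log(\mathbb E\tau+2)=O(\log n).\tag{19}$$

We claim that

$$I(Z;G)\ge nk-o(n),\qquad I(Z;\mathbf Y)\ge nk-o(n).\tag{20}$$

Since $\Pr(J=j,S_J=s)\le1/M_j$, we have $H(S_J|J)\ge\mathbb E\log M_J-\log|\mathcal J|$. Also,

$$I(Z;G)\ge I(S_J;G|J)=H(S_J|J)-H(S_J|G).$$

The variable $G$ determines whether $\sigma=\tau$. If $\sigma<\tau$, it confines $S_J$ to a union of $|\mathscr Y|$ lists. If $\sigma=\tau$, then $S_J\notin\mathscr K_J(\mathbf Y)$. The latter event has probability at most $e_n+\eta$, because a decision outside the list is correct with conditional probability at most $\eta$. Hence

$$H(S_J|G)\le\log(|\mathscr Y|/\eta)+(e_n+\eta)cn=o(n).$$

This proves the first bound in (20). The second follows in the same way from Fano's inequality $H(S_J|\mathbf Y)\le\log2+e_ncn$.

*2) Two competing messages.* Let $Z'$ be a copy of $Z$ that is independent of the transmission. Let $Z''$ be drawn from the conditional PD of $Z$ given $G$, conditionally independently of everything else given $G$. Denote their components by $S'_j$ and $S''_j$. The decision is nearly always wrong for both:

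$$\Pr(\hat S=S'_J)\to0,\qquad \Pr(\hat S=S''_J)\to0.\tag{21}$$

The first probability is at most $e^{-n/c}$. For the second, take $g=(j,t,y^t)$. Any $s$ with $\Pr(S_j=s,G=g)>0$ lies outside $\mathscr K_j(y^t)$, so $\Pr(S_j=s,G=g)\le\eta\Pr(Y^t=y^t)$. Therefore

$$\Pr(S''_J=S_J,\,G=g)=\sum_s\Pr(S_j=s,G=g)\Pr(S_j=s|G=g)\le\eta\Pr(Y^t=y^t).$$

Sum this over all $g$ with $t<n^2$, and bound $\Pr(\sigma\ge n^2)$ by Markov's inequality. We obtain

$$\Pr(\hat S=S''_J)\le e_n+\eta|\mathcal J|n^2+\mathbb E\tau/n^2\to0.$$

*3) The single-letter PD.* For $1\le t\le\tau$, define

$$A_t\doteq\varphi_t(Z',Y^{t-1}),\qquad B_t\doteq\begin{cases}X_t,&t\le\sigma,\\ \varphi_t(Z'',Y^{t-1}),&t>\sigma.\end{cases}$$

Let $\mu_n(x,a,b)$ be the expected number of times $t\le\tau$ with $(X_t,A_t,B_t)=(x,a,b)$. Its total mass is $\mathbb E\tau$. Pass to a subsequence along which $\mu_n/n\to TP$ for some $P\in\mathscr P(\mathscr X^3)$. This choice does not involve any alternative channel $\lambda$. We show that $P$ satisfies (6)–(8).

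The next lemma, proved in Appendix II, shows that the dependence of $\sigma$ on the future is harmless. Put $\xi_t\doteq(X_t,A_t,B_t,\mathbb 1_{\{t\le\sigma\}})$.

*Lemma 3.3:* For every fixed real function $\psi$ on $\mathscr X^3\times\{0,1\}\times\mathscr Y$,

$$\mathbb E\sum_{t\le\tau}\psi(\xi_t,Y_t)=\mathbb E\sum_{t\le\tau}\sum_yW(y|X_t)\,\psi(\xi_t,y)+o(n).$$

We apply it to log-likelihood ratios with numerator $W(y|x)$. These are set to zero at the pairs with $W(y|x)=0$, which never occur.

*4) Proof of (6).* Choose strictly positive output PDs $q_a$, $a\in\mathscr X$. For each $z'$, the expression

$$\pi(j,t)\prod_{i\le t}q_{\varphi_i(z',y^{i-1})}(y_i)$$

is a PD on triples $(j,t,y^t)$. Using it in place of the PD of $G$ in the denominator of $I(Z;G)$ can only increase the expectation. The numerator $\Pr(G=(j,t,y^t)|Z=z)$ is at most the product (1). Averaging over $Z'$, and using (19) and Lemma 3.3, we get

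$$I(Z;G)\le\rho_n+\mathbb E\sum_{t\le\sigma}\log\frac{W(Y_t|X_t)}{q_{A_t}(Y_t)}\le\sum_{x,a}\mu_n(x,a,x)\,\mathcal D\big(W(\cdot|x)\|q_a\big)+o(n).$$

The last step uses $B_t=X_t$ for $t\le\sigma$ and the nonnegativity of divergence. By (20),

$$k\le T\sum_{x,a}P(x,a,x)\,\mathcal D\big(W(\cdot|x)\|q_a\big).$$

Taking the infimum over $(q_a)$ and using (3) proves (6).

*5) Change of measure.* Fix $\lambda\in\Theta_\theta$. For any finite output string, put

$$p_\lambda(z,y^t)\doteq\Pr(Z=z)\prod_{i\le t}W_\lambda\big(y_i|\varphi_i(z,y^{i-1})\big).$$

For large $n$, its restriction to the strings at which the receiver stops is the PD of $(Z,\mathbf Y)$ under $W_\lambda$. Let $\nu'$ and $\nu''$ be the PDs of $(Z',\mathbf Y)$ and $(Z'',\mathbf Y)$ under $W$.

By (21), the set of pairs $(z,\mathbf y)$ on which the decision is wrong has probability $1-o(1)$ under both $\nu'$ and $\nu''$. Under $p_\lambda$ it has probability $e_n(\lambda)$. Data processing gives

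$$(1-o(1))\log\frac1{e_n(\lambda)}\le\min\{\mathcal D(\nu'\|p_\lambda),\ \mathcal D(\nu''\|p_\lambda)\}+\log2.\tag{22}$$

Since $\lambda$ imitates $\theta$, all the log-likelihood ratios below are bounded.

*6) Proof of (7).* The independence of $Z'$ and $\mathbf Y$ gives

$$\mathcal D(\nu'\|p_\lambda)=\mathbb E\sum_{t\le\tau}\log\frac{W(Y_t|X_t)}{W_\lambda(Y_t|A_t)}-I(Z;\mathbf Y).$$

By Lemma 3.3 and (20), this is at most $n[T\,\mathbb E_Pd_{\theta\lambda}(X,A)-k]+o(n)$. Together with (22), this proves (7).

*7) Proof of (8).* The variables $Z''$ and $\mathbf Y$ are conditionally independent given $G$, and $(Z'',G)$ has the same PD as $(Z,G)$. Hence

$$H(Z'',\mathbf Y,G)=H(G)+H(Z|G)+H(\mathbf Y|G)\ge H(Z,\mathbf Y).$$

As $G$ is a function of $(\mathbf Y,J,\sigma)$, inequality (19) yields

$$-H(Z'',\mathbf Y)\le\rho_n-H(Z,\mathbf Y)=\rho_n-H(Z)+\mathbb E\sum_{t\le\tau}\log W(Y_t|X_t).\tag{23}$$

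The equality of the PDs of $(Z'',G)$ and $(Z,G)$ also gives $\mathbb E\log p_\lambda(Z'',Y^\sigma)=\mathbb E\log p_\lambda(Z,Y^\sigma)$. Adding the terms with $\sigma<t\le\tau$ and recalling the definition of $B_t$, we find

$$\mathbb E\log p_\lambda(Z'',\mathbf Y)=-H(Z)+\mathbb E\sum_{t\le\tau}\log W_\lambda(Y_t|B_t).\tag{24}$$

Subtracting (24) from (23) and applying Lemma 3.3,

$$\mathcal D(\nu''\|p_\lambda)\le\rho_n+\mathbb E\sum_{t\le\tau}\log\frac{W(Y_t|X_t)}{W_\lambda(Y_t|B_t)}=nT\,\mathbb E_Pd_{\theta\lambda}(X,B)+o(n).$$

Together with (22), this proves (8) and completes the proof of Theorem 2.2. ∎

## IV. APPLICATION EXAMPLE: UNKNOWN BINARY SYMMETRIC CHANNELS

### A. Channel Model

We label a BSC by its crossover probability. Let $\delta(p\|q)$ be the binary divergence, and put $\omega(q)\doteq\log\frac{1-q}q$. Then

$$d_{pq}(x,x')=\delta(p\|q)+(1-2p)\,\omega(q)\,\mathbb 1_{\{x\ne x'\}},\qquad C_1(p)=(1-2p)\,\omega(p).\tag{25}$$

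### B. Reliability Function Under Unknown Polarity

Let $\Theta=\{p,1-p\}$ with $0<p<1/2$. This family models antipodal signalling with an unresolved sign. The two channels have the same capacity $C$ and the same constant $C_1$.

*Proposition 4.1:* For $0<R\le C$,

$$E_\Theta(R)=\min\Big\{\frac{C_1}2-R,\ \ C_1\Big(1-\frac RC\Big)\Big\}.\tag{26}$$

*Proof:* Here $d_{\theta\theta}(x,x')=C_1\mathbb 1_{\{x\ne x'\}}$, while $d_{\theta\lambda}(x,x')=C_1\mathbb 1_{\{x=x'\}}$ for $\lambda\ne\theta$. The two values of $\mathbb E_Pd_{\theta\lambda}(X,A)$ add up to $C_1$, so (9) is at most $C_1/2-R$. The other upper bound is (10).

For the lower bound, take $X$ and $A$ independent and uniform. Obtain $B$ by flipping $X$ independently with probability $\beta=\min\{1/2,\,1-R/C\}$. Then $I_\theta(P)=(1-\beta)C\ge R$. The value in (9) is $\min\{C_1/2-R,\ \beta C_1\}$, which equals (26). ∎

The two lines in (26) meet at the critical rate

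$$R_{\rm cr}=\frac{C_1C}{2(C_1-C)}.\tag{27}$$

It is below $C$ because $C_1/2-C=\delta(\tfrac12\|p)>0$. At and above $R_{\rm cr}$, ignorance of the polarity costs nothing in exponent. Below it, the reliability function has slope $-1$ and is strictly smaller than (2).

### C. Universal Rates Under Unknown Crossover Probability

We next determine all the continuous rate functions at which the universality found in [5] is possible.

*Proposition 4.2:* Let $\Theta$ be an interval in $(0,1/2)$, and let $k,T$ be continuous with $\zeta\ge0$. The profile with $L=C_1\zeta$ is achievable if and only if $(1-2p)\zeta(p)$ is constant.

*Proof:* Put $g(p)\doteq(1-2p)\zeta(p)$, so that $L(q)=g(q)\omega(q)$.

If the profile is achievable, equality in (10) forces $T(p)P(B\ne X)=\zeta(p)$. Then (8) and (25) give

$$g(q)-g(p)\le T(p)\,\delta(p\|q)/\omega(q).$$

Exchanging $p$ and $q$ shows that $|g(q)-g(p)|=O((q-p)^2)$ locally. Hence $g$ is constant.

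Conversely, suppose that $g$ is constant and use the two-phase PD. By (25), both (11) and (12) are at least $g(p)\omega(q)=L(q)$. ∎

For a single message, the admissible rate functions are therefore exactly

$$\frac1{R(p)}=\frac1{C(p)}+\frac{g}{1-2p},\qquad g\ge0.$$

Since $C(p)$ is strictly convex, it is not proportional to $1-2p$ on any interval. Thus no single-message code attains (2) throughout an interval at the exact rates $R(p)=\gamma C(p)$ with $0<\gamma<1$. On a compact interval this becomes possible if the message size may vary, by taking $k(p)$ proportional to $C(p)/(1-2p)$.

## V. NUMERICAL RESULTS

The table evaluates (26) for $p=0.1$, where $C=0.368$ and $C_1=1.758$ nats.

| $R/C$ | 0.1 | 0.3 | 0.5 | 0.6324 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|
| Known polarity, (2) | 1.582 | 1.230 | 0.879 | 0.646 | 0.352 | 0.176 |
| Unknown polarity, (26) | 0.842 | 0.768 | 0.695 | 0.646 | 0.352 | 0.176 |

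The loss approaches a factor of two as $R\to0$, and disappears at about 63% of capacity. This threshold varies little with the noise level. By (27), $R_{\rm cr}/C$ equals $0.582$, $0.632$ and $0.656$ for $p=0.01$, $0.1$ and $0.25$, respectively.

## VI. SUMMARY AND DISCUSSION

We have determined the rates and error exponents that variable-length feedback codes can achieve simultaneously over a family of DMCs. Training of sublinear length and block codes for the resulting confidence set suffice, provided the receiver keeps testing the estimate and the transmitter signals decoding errors as they occur. Burnashev's exponent survives near capacity for generic finite families, but not throughout any open family.

The theorem assumes finite alphabets, noiseless output feedback and message lengths of order $n$. For infinite families, the limits in (5) are taken separately for each channel, and the direct part requires $k$ and $T$ to be continuous. We have not treated limited feedback or channels that vary during the transmission.

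## APPENDIX I
## ROBUST TYPICAL SETS AND BASIC PROPERTIES

For $0\le u,v\le n$, we have $|u\log u-v\log v|\le|u-v|(1+\log n)+1$. Consequently, if $\mathbf y\in\mathscr T(\mathbf x)$, then $m$ times any empirical entropy of $(\mathbf x,\mathbf y)$ differs by $O(n^{3/4}\log n)$ from $m$ times its value under $Q(x)V(y|x)$.

Write $\hat H$ for empirical entropy. We use the following standard facts [18, Ch. 2].

- There are at most $(n+1)^{|\mathscr X||\mathscr Y|}$ joint types.
- At most $e^{m\hat H(Y|X)}$ sequences $\mathbf y$ have a given joint type with $\mathbf x$, and symmetrically.
- Every channel $W$ satisfies $W^m(\mathbf y|\mathbf x)\le e^{-m\hat H(Y|X)}$.
- The type class satisfies $|\mathscr C|\ge(n+1)^{-|\mathscr X|}e^{m\hat H(X)}$.

For $c_0$ large enough, they imply

$$|\mathscr T(\mathbf x)|\le e^{mH(V|Q)+\kappa},\qquad|\mathscr T|\le e^{mH(QV)+\kappa},\tag{28}$$

$$W^m(\mathbf y|\mathbf x)\le e^{-mH(V|Q)+\kappa}\quad\text{for all }W\text{ and }\mathbf y\in\mathscr T(\mathbf x),\tag{29}$$

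$$|\{\mathbf x\in\mathscr C:\ \mathbf y\in\mathscr T(\mathbf x)\}|\le|\mathscr C|\,e^{-mI(Q,V)+\kappa}\quad\text{for all }\mathbf y.\tag{30}$$

*Proof of Lemma 3.2:* 1) If $\|W-V\|\le2n^{-1/4}$, the mean of each pair count is within $1+2n^{3/4}$ of $mQ(x)V(y|x)$. Hoeffding's inequality gives

$$W^m(\mathscr T(\mathbf x)|\mathbf x)\ge1-2|\mathscr X||\mathscr Y|e^{-2\sqrt n}.\tag{31}$$

This settles the case $M=1$.

For $M>1$, draw $2M$ words independently and uniformly from $\mathscr C$. Let $\beta_i$ be the number of sequences in $\mathscr T(\mathbf x_i)$ that also lie in some $\mathscr T(\mathbf x_{i'})$ with $i'\ne i$. By (28) and (30),

$$\mathbb E\beta_i\le2M\,e^{mH(V|Q)-mI(Q,V)+2\kappa}\le2e^{mH(V|Q)-2\kappa}.$$

Hence some draw has $M$ indices with $\beta_i\le4e^{mH(V|Q)-2\kappa}$. Keep these words, and let $\mathscr D_i$ be $\mathscr T(\mathbf x_i)$ with the shared sequences removed. By (29), the removed sequences have probability at most $4e^{-\kappa}$ under every channel. Together with (31), this proves (13).

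2) Let $\mathbf y\in\mathscr T(\mathbf x)$. Expand $-\log U^m(\mathbf y|\mathbf x)$ in terms of pair counts, and drop the nonnegative terms belonging to outputs that $V$ cannot produce. This gives

$$-\log U^m(\mathbf y|\mathbf x)\ge m\big[H(V|Q)+\mathcal D(V\|U|Q)\big]-4|\mathscr X||\mathscr Y|n^{3/4}\log\frac1w.$$

In the same way, for $\mathbf y\in\mathscr T$,

$$-\log U^m(\mathbf y|a,\dots,a)\ge m\big[H(QV)+\mathcal D(QV\|U(\cdot|a))\big]-4|\mathscr X||\mathscr Y|n^{3/4}\log\frac1w.$$

Summing the probabilities over $\mathbf y$ and using (28) proves (14) and (15). ∎

## APPENDIX II
## AN AUXILIARY RESULT

*Proof of Lemma 3.3:* Put $\Gamma\doteq(J,\sigma)$, and let $V_t$ be the conditional PD of $Y_t$ given $(\Gamma,Z,Y^{t-1})$. Let $\mathcal H_t$ consist of $(\Gamma,Z,Z',Y^{t-1})$, together with $Z''$ on the event $\{\sigma<t\}$. Both $\xi_t$ and the event $\{t\le\tau\}$ are determined by $\mathcal H_t$.

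The conditional PD of $Y_t$ given $\mathcal H_t$ is still $V_t$. Indeed, $Z'$ is independent of the transmission. On $\{\sigma<t\}$, the variable $Z''$ is generated from $G$ alone, and $G$ is then a function of $(\Gamma,Y^{t-1})$.

The two expectations in the lemma therefore differ by at most

$$\max|\psi|\cdot\mathbb E\sum_{t\le\tau}\|V_t-W(\cdot|X_t)\|_1.$$

By the chain rule and (19),

$$\mathbb E\sum_{t\le\tau}\mathcal D\big(V_t\|W(\cdot|X_t)\big)=I(\Gamma;\mathbf Y|Z)\le\rho_n.$$

Sums and expectations can be interchanged because $\mathbb E\tau<\infty$ and the summands have bounded conditional absolute means. Pinsker's inequality and the Cauchy–Schwarz inequality now bound the difference by

$$\max|\psi|\,\sqrt{2\rho_n\,\mathbb E\tau}=O\big(\sqrt{n\log n}\big).\qquad∎$$

## APPENDIX III
## UNIVERSALITY OF BURNASHEV'S EXPONENT

*Proof of Corollary 2.3:* 1) Take $k=1$, $T=1/R$, $L=C_1\zeta$ and the two-phase PDs. The conditions with $\lambda=\theta$ were verified in Section II-D.

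Let $\lambda\ne\theta$. The first term of (11) is positive because the rows of $W_\lambda$ are not all equal. The first term of (12) is positive by assumption. Neither depends on the rates. On the other hand,

$$L(\lambda)\le\frac{C_1(\lambda)}{C(\lambda)}\Big(\frac1{\gamma_0}-1\Big).$$

Since $\Theta$ is finite, all the conditions hold when $\gamma_0$ is close enough to $1$.

2) Suppose the claim is false. By (10), we then have $L=C_1\zeta$ throughout some nonempty open set $\mathcal O'\subseteq\mathcal O$ of channels with positive entries. On this set $\zeta>0$.

The functions $d_{\theta\theta}(x,x')$ with $x\ne x'$ are distinct real-analytic functions of the positive channel $W_\theta$. Their values are therefore pairwise different on a dense open set. Shrinking $\mathcal O'$, we may assume that:

- $\mathcal O'$ is convex and $T$ is bounded on it;
- the channel entries and $C_1$ are bounded away from zero on it;
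- one pair $(x_0,x_1)$ is the unique maximizer in (2) throughout it.

Put $p_\theta\doteq W_\theta(\cdot|x_0)$ and $q_\theta\doteq W_\theta(\cdot|x_1)$, and define the vector

$$v_\theta\doteq\frac{\log(p_\theta/q_\theta)}{\mathcal D(p_\theta\|q_\theta)}.$$

It is Lipschitz in $\theta$ and satisfies $\langle p_\theta,v_\theta\rangle=1$.

For $\theta,\lambda\in\mathcal O'$, let $\Delta\doteq\|W_\theta-W_\lambda\|$. Then $d_{\theta\lambda}(x,x)=O(\Delta^2)$. The equality conditions for (10) turn (8) into

$$\zeta(\lambda)\,\mathcal D(p_\lambda\|q_\lambda)\le\zeta(\theta)\,\mathcal D(p_\theta\|q_\lambda)+O(\Delta^2).$$

Since $\mathcal D(p_\theta\|q_\lambda)=\mathcal D(p_\lambda\|q_\lambda)\langle p_\theta,v_\lambda\rangle+\mathcal D(p_\theta\|p_\lambda)$, it follows that

$$\zeta(\lambda)-\zeta(\theta)\le-\zeta(\theta)\langle p_\lambda-p_\theta,v_\lambda\rangle+O(\Delta^2).$$

This inequality and the one with $\theta,\lambda$ exchanged show first that $\zeta$ is Lipschitz, and then that

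$$\zeta(\lambda)-\zeta(\theta)=-\zeta(\theta)\langle p_\lambda-p_\theta,v_\theta\rangle+O(\Delta^2).\tag{32}$$

Thus $\zeta$ is differentiable, and its derivative vanishes in every direction that keeps $p_\theta$ fixed. By convexity of $\mathcal O'$, $\zeta$ depends only on $p_\theta$. Since $\zeta>0$, equation (32) then shows that $v_\theta$, up to an additive constant vector, also depends only on $p_\theta$.

Fix a point of $\mathcal O'$, with values $p$ and $v$, and vary only its row $q$. Every nearby $q$ must satisfy $\log(p/q)=tv+\text{const}$, where $t=\mathcal D(p\|q)>0$. Taking the inner product with $p$ shows that the constant is zero. Hence

$$q(y)=p(y)e^{-tv(y)},\qquad\sum_yp(y)e^{-tv(y)}=1.$$

The last sum is strictly convex in $t$ and equals $1$ at $t=0$, so there is at most one positive solution $t$. Only one row $q$ is therefore possible. This contradicts the openness of $\mathcal O'$. ∎
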